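\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathcal C}
\newcommand{\FF}{\mathbf F}
\newcommand{\N}{\mathrm N}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tr}{Tr}

\title{Self-adjoint skew polynomials and new maximum sum-rank distance codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct two families of maximum sum-rank distance (MSRD) codes from
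self-adjoint and skew-adjoint skew Laurent polynomials, over fields and over
division rings. Over a field with $Q\ge3$ elements they have up to
$\lfloor (Q-1)/2\rfloor$ square blocks, for every block size and every minimum
distance. This improves on the roughly $Q/s$ blocks obtained by Neri and
Santonastaso for $Q=q^s$, $s\ge2$, and in characteristic two it also improves on
twisted linearized Reed--Solomon codes. For $t$ blocks of order $n\ge3$ with
$tn\ge5$, we obtain codes inequivalent to those families, and to all
$\F_{Q^n}$-linear codes, for every distance $3\le d\le tn-1$. This includes
maximum rank distance codes. For $d=3$ and $d=tn-1$, a further construction
reaches the optimal number $Q-1$ of blocks.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent\textbf{Context.}
The sum-rank distance between two tuples of matrices is the sum of the ranks of
their blockwise differences. A code in $M_n(\F_Q)^t$ with minimum distance
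$d=tn-k+1$ has at most $Q^{nk}$ words, and it is a \emph{maximum sum-rank
distance (MSRD) code} if it has exactly that many. For $t=1$ these are the maximum
rank distance (MRD) codes of Delsarte \cite{Del} and Gabidulin \cite{Gab}. The
basic examples are the linearized Reed--Solomon (LRS) codes of
Mart\'inez-Pe\~nas \cite{MP}, which exist for all $t\le Q-1$. For $n\ge2$ and
$4\le k\le tn-4$, Astore and Zullo \cite{AZ} conjecture that no
$\F_{Q^n}$-linear MSRD code has more blocks.

\medskip
Further general families of additive MSRD codes with square blocks come from two
ideas. One is to twist the extreme coefficients of a skew polynomial. This is due
to Sheekey \cite{Sh16} and Trombetti and Zhou \cite{TZ}, and Neri \cite{Ne}
brought it to the sum-rank metric. The other is to write $Q=q^s$ and to reduce
skew polynomials over $\F_{q^n}$ modulo irreducible central polynomials of degree
$s$ \cite{Sh20,LSS}. Neri and Santonastaso \cite{NS} combined the two. Their
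families $S$ and $D$ contain the earlier ones and are also defined over infinite
fields and division rings. For $s\ge2$ they have at most $(Q-q)/s$ blocks. They
are shown to contain new codes for $2\le k\le tn/2$, under conditions which
require $\gcd(n,s)>1$ \cite[Theorem 5.38]{NS}.

\medskip
Since then, Pumpl\"un \cite{Pu} has allowed more general twists, Giannoni,
Micheli and Papikian \cite{GMP} have realized MSRD codes through Drinfeld
modules, and Bartoli, Grimaldi and Longobardi \cite{BGL} have found non-additive
MSRD codes. For the Hamming case $n=1$, which we do not consider, see Pavese and
Santonastaso \cite{PS}.

\bigskip
\noindent\textbf{Our contribution.}
A twist affects two coefficients. Here we pair all the coefficients, by requiring
$f^\dagger=\pm f$ for an involution $\dagger$ of the ring of skew Laurent
polynomials. The involution matches each matrix block with a second block in
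which $f$ has the same rank. We keep one block from each pair, so that every loss
of rank counts twice against the degree of $f$. This gives two families $U^+$ and
$U^-$ of MSRD codes in the general setting of \cite{NS}; see
Theorems \ref{th:plus} and \ref{th:minus}.

Over a finite field $\F_Q$ with $Q\ge3$, they improve on \cite{NS} in two ways.
The first is length. For all $n$ and $k$ we reach
\[
t=\left\lfloor\frac{Q-1}{2}\right\rfloor .
\]
This exceeds $(Q-q)/s$ whenever $Q=q^s>4$ and $s\ge2$, by a factor of about
$s/2$. For even $Q\ge8$ and $k\ge3$ it also exceeds the number of blocks allowed
by the norm condition for twisted LRS codes, which is at most $2(Q-1)/5$. For odd
$Q$ it equals the number reached by twisted LRS codes. See
Theorem \ref{th:length} and Proposition \ref{prop:oldlength}.

The second is the range in which the codes are new. We use an invariant, the
\emph{defect}, which measures how far a code is from being linear over an
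extension field of degree $n$. It is at most $1$ for the codes of \cite{NS} and
it is $0$ for $\F_{Q^n}$-linear codes. In Theorem \ref{th:defect} we compute it
exactly for our codes, where it is about $(1-1/n)\min\{k,tn-k\}$. Hence, for
$n\ge3$ and $tn\ge5$, we obtain codes outside all these families for \emph{every}
distance $3\le d\le tn-1$. There is no arithmetic condition on $Q$ or $n$, and we
allow all additive isometries, including transposition of blocks. See
Theorem \ref{th:main}, which also covers $n=2$. The case $t=1$ gives MRD codes for
all $Q\ge3$, $n\ge5$ and $3\le d\le n-1$.

One would like to have such codes with $Q-1$ blocks. Theorem \ref{th:full}
provides them for $d=3$ and $d=tn-1$, when $n\ge3$ and $Q\ge4$, and there $Q-1$ is
optimal. For $4\le d\le tn-2$ we do not go beyond $\lfloor(Q-1)/2\rfloor$, and we
do not know whether this is possible in general.

Our method has close relatives among codes of restricted matrices. Self-adjoint
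and skew-adjoint linearized polynomials underlie the symmetric codes of Schmidt
\cite{Sch} and the alternating codes of Delsarte and Goethals \cite{DG}. Recently,
Santonastaso and Zhou \cite{SZh} used skew polynomial rings and unitary
involutions to construct maximum additive Hermitian codes for all parameters. For
such codes the involution acts on a block, whereas we let it move every block and
so obtain unrestricted matrices. The description of transposition through
reciprocal central polynomials is due to G\'omez-Torrecillas, Lobillo, Navarro and
Santonastaso \cite{GLNS}. The defect is a variant of the Gabidulin index of
Giuzzi and Zullo \cite{GZ}.

\bigskip
\noindent\textbf{Outline.}
Section \ref{sec:prel} collects background material. Section \ref{sec:inv}
introduces the involution, and Section \ref{sec:constr} constructs the two
families. Section \ref{sec:finite} deals with length and equivalence over finite
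fields.

\section{Preliminaries}\label{sec:prel}

Throughout, $\LL/\K$ is a cyclic extension of degree $n\ge2$, with norm $\N$ and
trace $\Tr$, and $\sigma$ generates its Galois group. We write
$z_+=\max\{z,0\}$.

\subsection{Sum-rank metric codes}
Let $\D_1,\dots,\D_t$ be division $\K$-algebras of the same finite dimension $b$,
and let $B=\bigoplus_{i=1}^tM_m(\D_i)$. The \textbf{weight} of $X\in B$ is
$\wt(X)=\sum_i\rk(X_i)$, and the distance between $X$ and $Y$ is $\wt(X-Y)$. The
one-sided ideals $BX$ and $XB$ both have dimension $bm\wt(X)$ over $\K$. A
$\K$-linear code $\C\subseteq B$ with minimum distance $d$ satisfies
\begin{equation}\label{eq:singleton}
\dim_\K\C\le bm(tm-d+1),
\end{equation}
see \cite[Theorem 2.2]{NS}, and it is \textbf{MSRD} if equality holds. The next
lemma is known over finite fields \cite{BGR}.

\begin{lemma}\label{lem:dual}
Let $\psi\colon B\to\K$ be a linear map such that
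$\langle X,Y\rangle=\psi(XY)$ is symmetric and nondegenerate, and let
$1\le k<tm$. If $\C$ is a $\K$-linear MSRD code with minimum distance $k+1$, then
$\C^\perp$ is MSRD with minimum distance $tm-k+1$.
\end{lemma}

\begin{proof}
We have $\dim\C=bm(tm-k)$ and $\dim\C^\perp=bmk$. Let $Y\in\C^\perp$ have weight
at most $tm-k$, and choose $G$ of weight $k$ with $GY=0$. The elements of $BG$
have weight at most $k$, so $\C\cap BG=0$, and $B=\C\oplus BG$ by dimension. Since
$Y$ is orthogonal to both summands, $Y=0$. The claim follows from
\eqref{eq:singleton}.
\end{proof}

\subsection{Skew Laurent polynomials}
Let $A=\LL[x,x^{-1};\sigma]$ be the ring of finite sums
$\sum_{j\in\mathbb Z}a_jx^j$, with $xa=\sigma(a)x$ for $a\in\LL$. Put $y=x^n$. The
center of $A$ is $Z=\K[y,y^{-1}]$. The \textbf{width} $w(f)$ of $f\ne0$ is the
difference between its largest and smallest exponents, and $w(fg)=w(f)+w(g)$.
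Every class in $A/Af$ has a unique representative with exponents in
$\{0,\dots,w(f)-1\}$, so
\begin{equation}\label{eq:width}
\dim_\K A/Af=n\,w(f).
\end{equation}

Let $F\ne y$ be a monic irreducible polynomial of degree $s$ in $\K[y]$. As $x$ is
invertible modulo $F$, the ring $A/AF$ is also the quotient of $\LL[x;\sigma]$ by
$F$. By \cite[Theorem 2.6]{NS},
\[
A/AF\cong M_m(\D),\qquad \dim_\K\D=s\ell^2,\qquad \ell=n/m,
\]
where $\D$ is a division algebra and $m$ is the number of irreducible factors of
$F(x^n)$ in $\LL[x;\sigma]$. If $f\in A$ has rank $r$ in this matrix ring, then
\begin{equation}\label{eq:kappa}
\kappa_F(f):=\dim_\K\frac{A}{Af+AF}=\dim_\K\frac{A}{fA+AF}=ns\ell\,(m-r).
\end{equation}

\begin{lemma}\label{lem:roots}
If $f\ne0$ and $G_1,\dots,G_u\ne y$ are distinct monic irreducible polynomials in
$\K[y]$, then $\sum_j\kappa_{G_j}(f)\le n\,w(f)$.
\end{lemma}

\begin{proof}
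By the Chinese Remainder Theorem, $A/Af$ maps onto $\bigoplus_jA/(Af+AG_j)$. Now
use \eqref{eq:width}.
\end{proof}

Following \cite{NS}, a tuple $\FF=(F_1,\dots,F_t)$ of distinct monic irreducible
polynomials other than $y$ is \textbf{$(s,m)$-admissible} if its members share
the same $s$ and $m$. With $H=F_1\cdots F_t$, we identify
\[
B=A/AH=\bigoplus_{i=1}^tM_m(\D_i)
\]
as in \cite[Theorem 3.4]{NS}, and we write $\wt(f)$ for the weight of $f+AH$. By
\eqref{eq:singleton}, a subspace of dimension $ns\ell k$ is MSRD as soon as all
its nonzero elements have weight greater than $tm-k$.

\section{Skew polynomial rings with an involution}\label{sec:inv}

In this section we define the involution and relate it to the weight and to
duality. Fix $\gamma\in\LL^*$ and put $c=\N(\gamma)$.

\subsection{Reciprocal blocks}
The \textbf{adjoint} of $f=\sum_ja_jx^j$ is
\[
f^\dagger=\sum_j(\gamma x^{-1})^ja_j .
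\]

\begin{lemma}\label{lem:inv}
The map $\dagger$ is $\K$-linear and satisfies $(fg)^\dagger=g^\dagger f^\dagger$
and $f^{\dagger\dagger}=f$. It fixes $\LL$ pointwise, sends $\LL x^j$ onto
$\LL x^{-j}$, and sends $y$ to $c/y$.
\end{lemma}

\begin{proof}
Put $u=\gamma x^{-1}$, so that $u^i\sigma^i(b)=bu^i$ for $b\in\LL$. Then
\[
(ax^i\,bx^j)^\dagger=u^{i+j}\sigma^i(b)a=u^jb\,u^ia=(bx^j)^\dagger(ax^i)^\dagger .
\]
Also $x^{\dagger\dagger}=u^{-1}\gamma=x$ and $y^\dagger=u^n=\N(\gamma)x^{-n}$. The
other assertions are immediate.
\end{proof}

For a monic $F\in\K[y]$ with $F(0)\ne0$, let
$\widehat F=F(0)^{-1}y^{\deg F}F(c/y)$. This monic polynomial generates the ideal
$AF^\dagger$, and it is irreducible if $F$ is.

\begin{definition}
An admissible tuple $\FF$ is \textbf{$c$-separated} if $\widehat F_i\ne F_j$ for
all $i,j$, including $i=j$. Equivalently, $c$ is not a product of two roots of
$H$, equal or distinct.
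\end{definition}

The next result doubles the usual bound on the loss of rank.

\begin{proposition}\label{prop:double}
Let $\FF$ be $(s,m)$-admissible and $c$-separated. If $f\ne0$ and
$f^\dagger=\pm f$, then
\[
2s\ell\,\bigl(tm-\wt(f)\bigr)\le w(f).
\]
\end{proposition}

\begin{proof}
The involution sends $Af+AF_i$ onto $fA+A\widehat F_i$. By \eqref{eq:kappa},
applied to $\widehat F_i$, we get $\kappa_{\widehat F_i}(f)=\kappa_{F_i}(f)$. The
$2t$ polynomials $F_i,\widehat F_i$ are distinct, so Lemma \ref{lem:roots} gives
\[
2ns\ell\,\bigl(tm-\wt(f)\bigr)
=\sum_{i=1}^t\bigl(\kappa_{F_i}(f)+\kappa_{\widehat F_i}(f)\bigr)\le n\,w(f).
\qedhere
\]
\end{proof}

\subsection{A trace form}
Put $z=y+c/y$. For $j\ge1$, the element $y^j+(c/y)^j$ is a monic polynomial of
degree $j$ in $z$. Similarly, $\omega_j:=y^j-(c/y)^j$ is $\omega_1$ times a monic
polynomial of degree $j-1$ in $z$.

\begin{lemma}\label{lem:phi}
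Let $\FF$ be $(s,m)$-admissible and $c$-separated. There is a linear map
$\phi\colon Z/ZH\to\K$ which vanishes on $\omega_1,\dots,\omega_{st-1}$ and does
not vanish on any nonzero ideal.
\end{lemma}

\begin{proof}
Since $\dim Z/ZH=st$, some $\phi\ne0$ vanishes on these $st-1$ elements. A nonzero
ideal is generated by a monic divisor $G$ of $H$ of degree $g<st$. It is enough to
show that $\omega_1,\dots,\omega_g$ form a basis of $Z/ZG$, for then $\phi(ZG)=0$
would force $\phi=0$.

A nontrivial linear relation would give $\omega_1p(z)\in ZG$ with $p\ne0$ and
$\deg p<g$. No root of $G$ has square $c$, so $\omega_1$ is coprime to $G$, and $G$
divides $p(z)$. As $p(z)^\dagger=p(z)$, also $\widehat G$ divides $p(z)$. The
polynomials $G$ and $\widehat G$ are coprime, so $2g\le w(p(z))/n=2\deg p$, a
contradiction.
\end{proof}

Define $\pi\colon A\to Z$ by $\pi(\sum_ja_jx^j)=\sum_j\Tr(a_{jn})y^j$. This map is
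$Z$-linear and surjective. Checking on monomials gives
\begin{equation}\label{eq:pi}
\pi(fg)=\pi(gf),\qquad \pi(f^\dagger)=\pi(f)^\dagger .
\end{equation}

\begin{proposition}\label{prop:form}
With $\phi$ as in Lemma \ref{lem:phi}, $\langle f,g\rangle=\phi(\pi(fg))$ is a
symmetric nondegenerate bilinear form on $B$.
\end{proposition}

\begin{proof}
The form is well defined because $\pi(AH)=ZH$. By \eqref{eq:pi} it is symmetric
and its radical is a two-sided ideal. A nonzero radical would contain a simple
summand of $B$, that is, the image of $AH/F_i$ for some $i$. Then $\phi$ would
vanish on the ideal generated by $H/F_i$, contrary to Lemma \ref{lem:phi}.
\end{proof}

\section{Two families of maximum sum-rank distance codes}\label{sec:constr}

For $r\ge1$, consider the following $\K$-subspaces of $A$, both of dimension $nr$:
\begin{align*}
P_r^+&=\Bigl\{a_0+\sum_{j=1}^{r-1}\bigl(a_jx^j+(a_jx^j)^\dagger\bigr):a_j\in\LL\Bigr\},\\
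P_r^-&=\Bigl\{\sum_{j=1}^{r}\bigl(a_jx^j-(a_jx^j)^\dagger\bigr):a_j\in\LL\Bigr\}.
\end{align*}

\begin{definition}\label{def:U}
Let $\FF$ be $(s,m)$-admissible and $\N(\gamma)$-separated, and let $1\le k<tm$.
The code $U_k^\pm=U^\pm_k(\gamma,\FF)$ is the image of $P^\pm_{s\ell k}$ in
$B=\bigoplus_{i=1}^tM_m(\D_i)$.
\end{definition}

A nonzero $f\in P^\pm_{s\ell k}$ has $f^\dagger=\pm f$ and $w(f)\le2s\ell k$. Hence
$\wt(f)\ge tm-k>0$ by Proposition \ref{prop:double}, and
\begin{equation}\label{eq:dim}
\dim_\K U_k^\pm=ns\ell k .
\end{equation}

\begin{theorem}\label{th:plus}
The code $U_k^+(\gamma,\FF)$ is a $\K$-linear MSRD code with minimum distance
$tm-k+1$.
\end{theorem}

\begin{proof}
A nonzero $f\in P^+_{s\ell k}$ has $w(f)\le2s\ell k-2$, so $\wt(f)>tm-k$ by
Proposition \ref{prop:double}. Together with \eqref{eq:dim}, this proves the
claim.
\end{proof}

For the second family the width alone falls short by one, and we use duality.

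\begin{theorem}\label{th:minus}
The code $U_k^-(\gamma,\FF)$ is the dual of $U^+_{tm-k}(\gamma,\FF)$ with respect
to the form of Proposition \ref{prop:form}. It is a $\K$-linear MSRD code with
minimum distance $tm-k+1$.
\end{theorem}

\begin{proof}
Put $r=s\ell k$ and $r'=s\ell(tm-k)$, so that $r+r'=nst$. Let $f\in P^+_{r'}$ and
$g=h-h^\dagger$, where $h=\sum_{j=1}^ra_jx^j$. The exponents of $fh$ lie between
$2-r'$ and $r+r'-1$, so
\[
v:=\pi(fh)=\sum_{|j|<st}v_jy^j .
\]
By \eqref{eq:pi}, $\pi(fh^\dagger)=\pi((hf)^\dagger)=v^\dagger$. Therefore
\[
\pi(fg)=v-v^\dagger=\sum_{j=1}^{st-1}(v_j-c^{-j}v_{-j})\,\omega_j ,
\]
and $\langle f,g\rangle=0$. The dimensions of the two codes add up to
$n^2st=\dim B$, so they are dual to each other. Now apply Theorem \ref{th:plus}
and Lemma \ref{lem:dual}.
\end{proof}

Both proofs hold in every characteristic. Over an infinite field, separation puts
no restriction on the tuple, and so none on the division rings $\D_i$.

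\begin{corollary}
If $\K$ is infinite, then for every admissible tuple $\FF$ there is a $\gamma$ for
which the MSRD codes $U_k^\pm(\gamma,\FF)$ are defined for all $1\le k<tm$.
\end{corollary}

\begin{proof}
Only finitely many elements are products of two roots of $H$, while $\N(\LL^*)$
contains the infinite set $\{a^n:a\in\K^*\}$.
\end{proof}

\section{The finite field case}\label{sec:finite}

We now take $\K=\F_Q$, $\LL=\F_{Q^n}$ and $F_i=y-\lambda_i$, where
$\Lambda=\{\lambda_1,\dots,\lambda_t\}\subseteq\F_Q^*$. For our codes, then,
$s=\ell=1$, $m=n$ and $B=M_n(\F_Q)^t$. Choose $\alpha_i$ with
$\N(\alpha_i)=\lambda_i$. In the $i$-th block, $x$ acts on $\F_{Q^n}$ as
$T_i\colon v\mapsto\alpha_i\sigma(v)$, and a word of $U_k^+$ acts as
\[
v\longmapsto a_0v+\sum_{j=1}^{k-1}\Bigl(a_jT_i^j(v)+(\gamma T_i^{-1})^j(a_jv)\Bigr).
\]

\begin{example}\label{ex:35}
Let $Q=3$, $n=5$, $t=1$, $\alpha_1=1$, $\gamma=-1$ and $\sigma(v)=v^3$. Then
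$c=-1\ne\lambda_1^2$, and the maps
\[
v\longmapsto a_0v+a_1v^3+a_2v^9+(a_2v)^{27}-(a_1v)^{81},
\qquad a_0,a_1,a_2\in\F_{243},
\]
form an MRD code in $M_5(\F_3)$ with minimum distance $3$. \hfill$\lozenge$
\end{example}

\subsection{Number of blocks}

\begin{theorem}\label{th:length}
Let $1\le t\le\lfloor(Q-1)/2\rfloor$. There are $\gamma$ and $\Lambda$ such that
$U_k^+$ and $U_k^-$ are $\F_Q$-linear MSRD codes in $M_n(\F_Q)^t$ for all
$1\le k<tn$.
\end{theorem}

\begin{proof}
The norm is surjective, so $c$ can be any element of $\F_Q^*$. Take a nonsquare if
$Q$ is odd. The involution $\lambda\mapsto c/\lambda$ of $\F_Q^*$ then has no
fixed point for $Q$ odd, and it has exactly one for $Q$ even. So it has
$\lfloor(Q-1)/2\rfloor$ orbits of size two. Picking one element from each of $t$
such orbits gives a $c$-separated tuple.
\end{proof}

For comparison, we bound the number of blocks in \cite{NS}. From now on the
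letters $q$ and $s$, with $Q=q^s$, refer to the codes of that paper. They are
images in $M_n(\F_Q)^t$ of the following subsets of $\F_{q^n}[x;\sigma]$, modulo
$t$ irreducible polynomials of degree $s$ in $\F_q[y]$:
\[
S:\ \sum_{j=0}^{sk-1}a_jx^j+\eta\rho(a_0)x^{sk},\qquad\qquad
D:\ a'+\sum_{j=1}^{sk-1}a_jx^j+\eta a''x^{sk}.
\]
Here $\eta$ is a constant, $\rho$ is a field automorphism, and $a',a''$ range over
the subfield of index two. Theorems 5.1 and 5.3 of \cite{NS} show that they are
MSRD under norm conditions on $\eta$, with $Q$ odd in the case of $D$. For $s=1$
they are the LRS codes (family $S$ with $\eta=0$) and the twisted LRS codes. In
the twisted case, the norm condition forbids at least one element of $\F_Q^*$ to
lie in the set $\Lambda^{(k)}$ of products of $k$ elements of $\Lambda$,
repetitions allowed.

\begin{proposition}\label{prop:oldlength}
Consider a code given by \cite[Theorem 5.1 or 5.3]{NS} which is not an LRS code.
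\begin{enumerate}
\item If $s\ge2$, then $t\le(Q-q)/s$.
\item If $s=1$ and $k\ge2$, then $t\le(Q-1)/2$.
\item If $s=1$, $k\ge3$ and $Q$ is even, then $t\le2(Q-1)/5$.
\end{enumerate}
In particular, $t<\lfloor(Q-1)/2\rfloor$ whenever $Q\ge8$ is even and $k\ge3$.
\end{proposition}

\begin{proof}
In (1), the $t$ polynomials have $st$ distinct roots in $\F_Q\setminus\F_q$. Let
$s=1$, and let $\Gamma\le\F_Q^*$ be the stabilizer of $\Lambda^{(k)}$. Let $u\ge2$
be its index, and let $a$ be the number of its cosets which meet $\Lambda$, so
that $t\le a(Q-1)/u$. Kneser's theorem \cite[Chapter 4]{Nat} states that
$|\Lambda^{(k)}|\ge k|\Lambda\Gamma|-(k-1)|\Gamma|$. Since $\Lambda^{(k)}$ misses a
coset, we get $u-1\ge k(a-1)+1$. For $k\ge2$ this gives $a\le u/2$. For $k\ge3$ it
gives $a\le(u+1)/3$. If $Q$ is even, then $u$ is odd, so either $u=3$ and $a=1$,
or $u\ge5$ and $a/u\le2/5$.
\end{proof}

\subsection{The defect and code equivalence}
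By \cite[Theorem 3.2]{SZu} and the classification of rank isometries, an additive
isometry of $M_n(\F_Q)^t$ permutes the blocks and acts on each of them as
$X\mapsto MX^\varphi M'$ or $X\mapsto M(X^\varphi)^\top M'$. The invertible
matrices $M,M'$ and the field automorphism $\varphi$ may depend on the block. Two
codes are \textbf{equivalent} if such a map sends one onto the other.

\begin{definition}
Let $\F_q$ be any subfield of $\F_Q$, and let $G_1,\dots,G_t\in M_n(\F_Q)$ have
characteristic polynomials that are defined and irreducible over $\F_q$. A
\textbf{multiplier} is a map $B\to B$ which acts on the $i$-th block either as
$X\mapsto G_iX$ or as $X\mapsto XG_i$, the side depending on $i$. The
\textbf{defect} of an additive code $\C$ is
\[
\delta(\C)=\min\bigl\{\log_{Q^n}[\C:\C']:\C'\subseteq\C
\text{ is an additive subcode stable under some multiplier}\bigr\}.
\]
\end{definition}

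The conjugate of a multiplier by an isometry is a multiplier, so equivalent codes
have the same defect.

\begin{proposition}\label{prop:olddefect}
An $\F_{Q^n}$-linear code has defect $0$. A code in the family $S$ or $D$ of
\cite{NS}, or a code $\C_{i_0,l}(h)$ of \cite{Pu}, has defect at most $1/s\le1$.
\end{proposition}

\begin{proof}
In the first case, multiply by a generator of $\F_{Q^n}$ over $\F_Q$. In the other
cases, let $\theta$ generate $\F_{q^n}$ over $\F_q$, with minimal polynomial $\mu$,
and let $G_i$ be its image in the $i$-th block. The eigenvalues of $G_i$ are roots
of $\mu$. They are permuted by $\sigma$, because $x\theta x^{-1}=\sigma(\theta)$
and $\sigma$ is a power map. So $G_i$ has characteristic polynomial $\mu$, and
left multiplication by $\theta$ is a multiplier. It preserves the subcode
$\{\sum_{j=1}^{sk-1}a_jx^j\}$ of $S$ and $D$, which has index $q^n$. The codes
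$\C_{i_0,l}(h)$ are defined like $S$, with $\rho(a_0)$ replaced by an additive
function of a coefficient $a_{i_0}$. For them we use the subcode $a_{i_0}=0$.
\end{proof}

To bound the defect from below, we extend scalars to the algebraic closure
$\Omega$ of $\F_Q$, and indicate this by a subscript. A \textbf{ruling} is a
subspace $W=\bigoplus_iW_i$ of $B_\Omega=M_n(\Omega)^t$ where, for each $i$, there
is a nonzero $u_i\in\Omega^n$ with
\[
W_i=\{u_iv^\top:v\in\Omega^n\}\qquad\text{or}\qquad W_i=\{vu_i^\top:v\in\Omega^n\}.
\]
By the Skolem--Noether theorem, this notion does not depend on how the blocks are
identified with the algebra $M_n(\Omega)$.

\begin{lemma}\label{lem:ruling}
Let $\C$ be $\F_Q$-linear of dimension $nk$. If $\dim(\C_\Omega\cap W)\le\nu$ for
all rulings $W$, then $\delta(\C)\ge k-\nu$.
\end{lemma}

\begin{proof}
Let $\C'\subseteq\C$ be stable under a multiplier $\Theta$. Since $\Theta$ is
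$\F_Q$-linear, we may replace $\C'$ by its $\F_Q$-span. Each $G_i$ has $n$ distinct
eigenvalues, and the spectra of any two $G_i$ are equal or disjoint. So we can
color the eigenvalues with $n$ colors in such a way that every spectrum contains
every color once. The map $\Theta$ is diagonalizable on $B_\Omega$, and the sum of
its eigenspaces of one color is a ruling. Thus $\C'_\Omega$ is the sum of its
intersections with $n$ rulings, and $\dim\C'\le n\nu$.
\end{proof}

Over $\Omega$, our codes split into generalized Reed--Solomon codes. Put
\[
K=k-1,\quad r_0=\lceil k/n\rceil\quad\text{for }U_k^+,\qquad\qquad
K=k,\quad r_0=\lfloor k/n\rfloor\quad\text{for }U_k^-.
\]
For $b\not\equiv0\pmod n$, let $r_b$ be the number of integers in $[-K,K]$
congruent to $b$ modulo $n$. Then $r_0\le t$ and $r_b=r_{-b}\le2t$. The numbers
$r_1,\dots,r_{n-1}$ differ from each other by at most one, and
\begin{equation}\label{eq:sumr}
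r_1+\dots+r_{n-1}=2(k-r_0).
\end{equation}

\begin{lemma}\label{lem:split}
Let $\C=U_k^\pm$. In suitable bases, indexed by $0,\dots,n-1$, we have
$\C_\Omega=\bigoplus_{a\le b}\C_{ab}$, where
\begin{enumerate}
\item $\C_{aa}$ is an MDS code of dimension $r_0$ on the $t$ entries in position
$(a,a)$;
\item for $a<b$, $\C_{ab}$ is an MDS code of dimension $r_{a-b}$ on the $2t$
entries in positions $(a,b)$ and $(b,a)$.
\end{enumerate}
Here MDS refers to the Hamming metric, and the zero code counts as MDS.
\end{lemma}

\begin{proof}
Number the primitive idempotents $e_a$ of $\LL_\Omega$ by $a\in\mathbb Z/n$, so
that $xe_ax^{-1}=e_{a+1}$. The elements $E_{ab}=e_ax^{a-b}$, for $0\le a,b<n$, are
matrix units. They identify $A_\Omega$ with $M_n(\Omega[y,y^{-1}])$, and the $i$-th
block is obtained by setting $y=\lambda_i$. The monomial $y^jE_{ab}$ has degree
$a-b+jn$ in $x$. By Lemma \ref{lem:inv}, the $\Omega$-linear extension of $\dagger$
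satisfies
\[
(y^jE_{ab})^\dagger=\beta_{ab}\,(c/y)^jE_{ba},\qquad
\beta_{ab}\in\Omega^*,\quad\beta_{aa}=1 .
\]
So $(P_k^\pm)_\Omega$ is a direct sum of pieces indexed by the pairs $a\le b$.

For $a<b$, the piece is spanned by the elements
$y^jE_{ab}\pm\beta_{ab}(c/y)^jE_{ba}$ with $|a-b+jn|\le K$. Here $j$ takes $r_{a-b}$
consecutive values. The image in $B_\Omega$ is therefore a generalized
Reed--Solomon code on the $2t$ distinct nonzero points $\lambda_i,c/\lambda_i$.

For $a=b$, the piece consists of the elements $p(z)E_{aa}$ for the sign $+$, and
$\omega_1p(z)E_{aa}$ for the sign $-$, with $\deg p<r_0$. By separation, the $t$
values $\lambda_i+c/\lambda_i$ are distinct and the values $\lambda_i-c/\lambda_i$
are nonzero. So the image is again a generalized Reed--Solomon code.
\end{proof}

In particular, $\C_\Omega$ is stable under $(X_i)_i\mapsto(\Delta X_i\Delta)_i$ for
every invertible diagonal matrix $\Delta$, since this map acts on each $\C_{ab}$
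as a scalar.

\begin{theorem}\label{th:defect}
Let $1\le k<tn$ and $k'=tn-k$. Then
\[
\delta(U_k^+)=\min\Bigl\{k-\Bigl\lceil\frac kn\Bigr\rceil,\
k'-\Bigl\lfloor\frac{k'}n\Bigr\rfloor\Bigr\},\qquad
\delta(U_k^-)=\min\Bigl\{k-\Bigl\lfloor\frac kn\Bigr\rfloor,\
k'-\Bigl\lceil\frac{k'}n\Bigr\rceil\Bigr\}.
\]
\end{theorem}

\begin{proof}
Let $\C=U_k^\pm$, and let $\nu$ be the maximum of $\dim(\C_\Omega\cap W)$ over all
rulings. We first show that it is attained on a coordinate subspace.

Let $W$ be a ruling with vectors $u_i$, and let $a_i$ be the index of the first
nonzero entry of $u_i$. Put $\Delta=\mathrm{diag}(1,\tau,\dots,\tau^{n-1})$ and
$u_i(\tau)=\tau^{-a_i}\Delta u_i$. This vector is polynomial in $\tau$, and $u_i(0)$
is a nonzero multiple of a standard basis vector. Let $W(\tau)$ be the ruling
obtained by replacing $u_i$ with $u_i(\tau)$. For $\tau\ne0$ we have
$W(\tau)=\Delta W\Delta$, so $\dim(\C_\Omega\cap W(\tau))=\dim(\C_\Omega\cap W)$.
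For every $\tau$, the left side is the nullity of a linear map
$\Omega^{tn}\to B_\Omega/\C_\Omega$ which depends polynomially on $\tau$. Hence it
can only increase at $\tau=0$.

We may thus assume that $W_i$ is row $a_i$ or column $a_i$ of the $i$-th block. Let
$t_a$ be the number of $i$ with $a_i=a$. Then $W$ contains $t_a$ of the coordinates
of $\C_{aa}$, and $t_a+t_b$ of the coordinates of $\C_{ab}$ for $a<b$. An MDS code
of length $L$ and dimension $r$ meets a coordinate subspace of dimension $v$ in
dimension $(r+v-L)_+$. So Lemma \ref{lem:split} gives
\[
\dim(\C_\Omega\cap W)=\sum_a(r_0+t_a-t)_++\sum_{a<b}(r_{a-b}+t_a+t_b-2t)_+ .
\]
This is a convex function on the simplex $t_a\ge0$, $\sum_at_a=t$, so its maximum
occurs at a vertex. All vertices give the same value, namely
\[
\nu=r_0+\sum_{b=1}^{n-1}(r_b-t)_+=r_0+\bigl(2(k-r_0)-(n-1)t\bigr)_+ .
\]
The last equality uses \eqref{eq:sumr} and the fact that the integers $r_b-t$,
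which differ by at most one, cannot have opposite signs.

Lemma \ref{lem:ruling} gives $\delta(\C)\ge k-\nu$. Conversely,
$\C'=\{f\in\C:\LL f\subseteq\C\}$ is stable under a multiplier, and
$\C'_\Omega=\bigoplus_a(\C_\Omega\cap e_aB_\Omega)$. Each $e_aB_\Omega$ is a ruling
with $t_a=t$, so $\dim\C'=n\nu$. Hence
\[
\delta(\C)=k-\nu=\min\{k-r_0,\ k'-(t-r_0)\}.
\]
Finally, $t-\lceil k/n\rceil=\lfloor k'/n\rfloor$ and
$t-\lfloor k/n\rfloor=\lceil k'/n\rceil$.
\end{proof}

We can now state our main result over finite fields.

\begin{theorem}\label{th:main}
Let $Q\ge3$ be a prime power and let $1\le t\le\lfloor(Q-1)/2\rfloor$. Assume that
either
\begin{enumerate}
\item $n\ge3$, $tn\ge5$ and $3\le d\le tn-1$, or
\item $n=2$, $t\ge4$ and $4\le d\le2t-2$.
\end{enumerate}
Then $M_n(\F_Q)^t$ contains an $\F_Q$-linear MSRD code with minimum distance $d$
and defect at least $2$. This code is not equivalent to any $\F_{Q^n}$-linear code,
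to any code in the families $S$ and $D$ of \cite{NS}, or to any code
$\C_{i_0,l}(h)$ of \cite{Pu}.
\end{theorem}

\begin{proof}
Put $k=tn-d+1$ and take the codes of Theorem \ref{th:length}. By
Theorem \ref{th:defect}, for $n\ge3$ we have $\delta(U_k^+)\ge2$ if
$3\le k\le tn-2$, and $\delta(U_k^-)\ge2$ if $2\le k\le tn-3$. For $n=2$ the
corresponding ranges are $4\le k\le2t-3$ and $3\le k\le2t-4$. These ranges cover
(1) and (2). The last assertion follows from Proposition \ref{prop:olddefect}.
\end{proof}

\begin{corollary}
For all $Q\ge3$, $n\ge5$ and $3\le d\le n-1$, there is an $\F_Q$-linear MRD code in
$M_n(\F_Q)$ with minimum distance $d$ which is equivalent neither to an
$\F_{Q^n}$-linear code nor to a code from \cite{Sh16,TZ,Sh20,LSS}.
\end{corollary}

\begin{proof}
Take $t=1$. The codes of those papers are the one-block members of $S$ and $D$.
\end{proof}

\begin{remark}
The code of Example \ref{ex:35} has defect $2$. Some restriction on $k$ is needed,
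since $U_1^+$ is an LRS code and $U_2^+x$ is a twisted LRS code. We have not
compared the one-block codes with those of the recent preprint \cite{HK}.
\end{remark}

\subsection{Codes with the largest possible number of blocks}
At the two ends of the range $3\le d\le tn-1$, we can remove the factor $1/2$. The
idea is borrowed from Andr\'e planes: a norm does not change when a field
automorphism is applied, so a different automorphism may be used for each norm
value. For $\F_{Q^n}$-linear codes with $d=tn-1$, see \cite{SS}.

\begin{theorem}\label{th:full}
Let $n\ge3$, $Q\ge4$ and $d\in\{3,tn-1\}$. An additive MSRD code in $M_n(\F_Q)^t$
with minimum distance $d$ has $t\le Q-1$. For $t=Q-1$ there is an $\F_Q$-linear
one which is equivalent neither to an $\F_{Q^n}$-linear code nor to a code given
by \cite[Theorem 5.1 or 5.3]{NS}.
\end{theorem}

\begin{proof}
The upper bound is a standard count; compare \cite{BGR}. For $d=3$, sphere packing
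gives
\[
1+t\,\frac{(Q^n-1)^2}{Q-1}\le Q^{2n}.
\]
For $d=tn-1$, consider the subcodes $\{X:X_iv=0\}$, one for each block $i$ and each
projective point $\langle v\rangle$. They have at least $Q^n$ elements and meet
pairwise in zero, which gives the same inequality. In both cases
$t\le(Q-1)(Q^n+1)/(Q^n-1)<Q$.

Now let $\Lambda=\F_Q^*$, and choose integers $h_i$ with $h_1=0$, $h_2=1$ and
$h_3=2$. Let $V$ consist of the tuples of maps
\[
\bigl(v\mapsto\xi v+\sigma^{h_i}(\zeta)\,\alpha_i\sigma(v)\bigr)_{i=1}^{t},
\qquad\xi,\zeta\in\F_{Q^n}.
\]
If exactly one of $\xi,\zeta$ is zero, all these maps are invertible. If
$\xi\zeta\ne0$, the $i$-th map can be singular only when
$\lambda_i=\N(-\xi/\zeta)$, which holds for one $i$. Its kernel has dimension at
most one, since the quotient of two nonzero kernel elements is fixed by $\sigma$.
So $V$ is MSRD with minimum distance $tn-1$.

We claim that $\dim(V_\Omega\cap W)\le1$ for every ruling $W$. In the bases of
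Lemma \ref{lem:split}, write $\xi=\sum_a\xi_ae_a$ and $\zeta=\sum_a\zeta_ae_a$. The
$i$-th block has $\xi_a$ in position $(a,a)$, a nonzero multiple of $\zeta_{a-h_i}$
in position $(a,a-1)$, and zeros elsewhere, with indices modulo $n$. If the claim
fails, some element of $V_\Omega$ has rank one in every block and has at least two
nonzero coordinates among the $\xi_a,\zeta_b$. The support of a rank one matrix is
a product of a set of rows and a set of columns. As $n\ge3$, in each block it must
consist of exactly two positions, in one row or in one column. So the nonzero
coordinates are one $\xi_a$ and one $\zeta_b$, with $a-b\in\{h_i-1,h_i\}$ modulo $n$
for every $i$. But $\{-1,0\}$, $\{0,1\}$ and $\{1,2\}$ have no common element
modulo $n$. This proves the claim, and $\delta(V)\ge1$ by Lemma \ref{lem:ruling}.

Let $V^\perp$ be the dual of $V$ for the form $\sum_i\mathrm{tr}(X_iY_i)$. It is
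MSRD with minimum distance $3$ by Lemma \ref{lem:dual}. The adjoint of a multiplier
for this form is a multiplier, so $\delta(V^\perp)=0$ would imply $\delta(V)=0$.
Thus neither code is equivalent to an $\F_{Q^n}$-linear code. By
Proposition \ref{prop:oldlength}, the only codes with these parameters given by
\cite{NS} are LRS codes, and these are $\F_{Q^n}$-linear.
\end{proof}

\end{document}
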